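# Infinitely many periodic orbits of prescribed energy for relativistic Keplerian problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boscaggin, Feltrin and Papini proved that the relativistic Kepler problem with a lower-order perturbation $W$ has one periodic solution of prescribed negative energy $h$, under a quantitative hypothesis. We prove that there are infinitely many, under weaker hypotheses, in every dimension $N\ge2$. The quantitative hypothesis can also be replaced by the local condition $\liminf_{x\to0}W(x)>-(h+mc^2)$, which is sharp. No symmetry, smallness or nondegeneracy is assumed.

## 1. Introduction

Let $N\ge2$ and $m,c,\alpha>0$. We study
$$\frac{d}{dt}\frac{m\dot x}{\sqrt{1-|\dot x|^2/c^2}}=\nabla V(x),\qquad V(x)=\frac{\alpha}{|x|}+W(x),\qquad x\in\mathbb R^N\setminus\{0\},\tag{1}$$
at a prescribed value $h$ of the energy $mc^2\big((1-|\dot x|^2/c^2)^{-1/2}-1\big)-V(x)$. We always assume

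**(H1)** $W\in C^2(\mathbb R^N\setminus\{0\})$, and $|x||W|+|x|^2|\nabla W|+|x|^3|D^2W|\to0$ as $x\to0$.

### Previous results

For small $W$ and $N=2,3$, periodic solutions of prescribed energy were found by bifurcation in [3, 5, 6]. To my knowledge, the best non-perturbative result is due to Boscaggin, Feltrin and Papini [7]. They take $h\in(-mc^2,0)$ and assume (H1) together with

**(V2)** $0<\lambda V(x)\le-\langle\nabla V(x),x\rangle$ for some $\lambda>0$ and all $x\neq0$;

**(V3)** $V(x)\ge\beta/|x|$ for $0<|x|<\eta$, where $0<\beta\le\alpha$ and $0<\eta\le\infty$.

Put $Q(r)=\beta^2+2\beta(h+mc^2)r+h(h+2mc^2)r^2$ and
$$M_h=\begin{cases}4\pi^2\beta^2+\frac14\sup_{0<r<\eta}\,(Q(r)-\beta^2),&N=2,\\ \frac14\sup_{0<r<\eta}Q(r),&N\ge3.\end{cases}$$
Their main theorem [7, Theorem 2.2] gives **one** periodic solution of energy $h$ if $M_h>4\pi^2\alpha^2$. For $W\ge0$ this covers all $h\in(-mc^2,0)$ when $N=2$, but only $h>h^*\approx-0.00317\,mc^2$ when $N\ge3$.

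### New results

Let $\Omega$ be the component of $\{V+h>0\}$ containing a punctured neighbourhood of $0$. Closures and boundaries are taken in $\mathbb R^N\setminus\{0\}$. We replace (V2) by

**(H2)** $\Omega$ is bounded and $\nabla V\ne0$ on $\partial\Omega$.

Define
$$f(x)=\alpha^{-2}|x|^2\,(V(x)+h)(V(x)+h+2mc^2).$$
Then $f\to1$ as $x\to0$. The *Jacobi length* of a loop $u$ in $\overline\Omega$ is $L(u)=\int_u\sqrt f\,|dx|/|x|$. Its *angular length* is the length of $u/|u|$ in the unit sphere. Consider two conditions.

**(A)** $f>1$ in a punctured neighbourhood of $0$.

**(B)** There are $r_1>0$ with $\{0<|x|\le r_1\}\subset\Omega$ and a number
$$b>2\pi\quad(N=2),\qquad b>3\pi\frac{N-1}{N-2}\quad(N\ge3),$$
such that $L(u)\ge b$ for every loop with $\max|u|=r_1$ and angular length at least $2\pi$.

Two solutions are *distinct* if they are not related by time translation or reversal.

**Theorem 1.** *Let $N\ge2$ and $h\in\mathbb R$. Assume (H1), (H2), and either (A) or (B). Then (1) has infinitely many distinct nonconstant periodic solutions of energy $h$.*

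**Corollary 2.** *Let $N\ge2$ and $h\in(-mc^2,0)$. Assume (H1) and either (V2) or the weaker condition (H2). There are infinitely many distinct periodic solutions of energy $h$ in each of the following cases.*

*(a) $\liminf_{x\to0}W(x)>-(h+mc^2)$. This holds for every $h\in(-mc^2,0)$ if $W\ge0$ near $0$.*

*(b) (V3) holds and $M_h>4\pi^2\alpha^2$. For $N\ge3$ it suffices that $M_h>\frac9{16}\pi^2\alpha^2$.*

Part (b) improves "one" to "infinitely many" in every case covered by [7]. Part (a) removes the threshold $h^*$. I do not claim that the constants in (B) are optimal, but the inequality in (a) cannot be weakened to $\ge$:

**Corollary 3.** *Let $V(x)=\alpha e^{-\kappa|x|}/|x|$ with $0<\alpha\kappa<mc^2$, so that $W(x)\to-\alpha\kappa$ as $x\to0$. Let $h\in(-mc^2,0)$. There are infinitely many distinct periodic solutions of energy $h$ if $h+mc^2>\alpha\kappa$, and none otherwise.*

### Method and credit

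We use the relativistic Maupertuis principle of [4, 7] in logarithmic coordinates. The singularity becomes a cylindrical end, where compactness fails along great circles, as in Tanaka [16]. The planar argument is in the spirit of Bangert [1].

For $N\ge3$ we suppose that there are finitely many orbits and use the local theory of Gromoll and Meyer [12, 13]. Under (A) we compare a bound on sublevel homology with Smith's inequality. This strategy comes from Shelukhin [15] and Çineli–Ginzburg–Gürel [9, 10]. The new point is that the great circles at the singularity make Smith's inequality *strict* at arbitrarily high levels. Under (B) we compare degree and action along $\mathbb Z/p$-equivariant min–max values, an idea going back to Ekeland and Hofer [11] for the circle group.

## 2. The variational setting

Put $n=N-1$ and $x=e^s\theta$. Give $\mathbb R\times S^n$ the product metric $|dx|^2/|x|^2$, which we use from now on. By (H1), $f-1$ tends to $0$ with its first two derivatives as $s\to-\infty$.

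With momentum $y$, the Hamiltonian of (1) is $H=\sqrt{m^2c^4+c^2|y|^2}-mc^2-V$. Over a neighbourhood of $\overline\Omega$, the function $H-h$ is a positive function times $c^2\alpha^{-2}|x|^2|y|^2-f$ (Euclidean norms). Hence, up to a change of time, the solutions of energy $h$ in $\overline\Omega$ are the solutions of
$$\nabla_t\dot q=\tfrac12\nabla f(q),\qquad|\dot q|^2=f(q).\tag{2}$$
Until Section 8 the physical constants play no further role, and $c$ will denote a level.

By (H2), $df\neq0$ on $\partial\Omega$. Enlarge $\overline\Omega$ slightly to a closed domain $\Omega'$ with smooth boundary, such that $f<0$ and $df\ne0$ on $\Omega'\setminus\overline\Omega$, and $f$ has negative outward derivative on $\partial\Omega'$. Attach a collar $\partial\Omega'\times[0,\infty)$ with coordinate $w$. Extend the metric so that it is a product for large $w$. Extend $f$ as a $C^2$ function with $\partial_wf<0$, equal to $-w$ for large $w$.

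We obtain a complete connected manifold $M$ on which $\{f>0\}=\Omega$ and $df\ne0$ on $\{f\le0\}$. Extend $s,\theta$ continuously to $M$, independently of $w$.

Let $\chi\ge0$ be smooth, zero for $s\ll0$, positive on $\{f\le0\}$, and equal to $w$ for large $w$. A large multiple $Y$ of $-\chi\nabla f$ is a $C^1$ vector field satisfying
$$df(Y)\le f-\omega,\qquad|\nabla Y|\le\lambda\tag{3}$$
for some constants $\omega,\lambda>0$.

On the complete Hilbert manifold $\Lambda=H^1(\mathbb R/\mathbb Z,M)$ define the $C^2$ functionals
$$K(u)=\int_0^1|\dot u|^2,\qquad P(u)=\int_0^1f(u),\qquad\Phi=KP.$$
A loop with $\Phi(u)>0$ is critical exactly when $u(t/T)$, with $T=\sqrt{K/P}$, solves (2). The iterate $u^k(t)=u(kt)$ has $\Phi(u^k)=k^2\Phi(u)$. For loops in $\overline\Omega$ we have $L^2\le\Phi$, with equality when $|\dot u|^2$ is proportional to $f(u)$. Put
$$X^a=\{\Phi<a^2\}\quad(a>0),\qquad X^-=\{P<0\}.$$

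We need two families of loops in $\mathbb R\times S^n$.

* $Z_k$ consists of the $k$-fold great circles at constant height $s$, with constant speed. It is a single orbit of $\mathbb R\times O(N)$, diffeomorphic to $\mathbb R$ times the unit tangent bundle of $S^n$. It is a nondegenerate critical manifold of $K$, of index $\iota_k=(2k-1)(n-1)$; see [17].
* For $n\ge2$, let $T_k=\{(\theta,v_1,\dots,v_{2k})\in(S^n)^{2k+1}:v_i\perp\theta\}$. This is a closed orientable manifold of dimension $n+2k(n-1)$. Following Bott and Samelson [2], identify a point of $T_k$ with the constant-speed loop that goes from $\theta$ to $-\theta$ along the meridian through $v_1$, returns through $v_2$, and so on. These loops can be placed at any height, and they have $K=(2\pi k)^2$.

**Lemma 4.** *Suppose $\Phi(u_j)\to c^2$ with $c>0$, and $\|d\Phi(u_j)\|\to0$. Along a subsequence, either $u_j$ converges, or $c=2\pi k$ for some $k\in\mathbb N$, $\max s(u_j)\to-\infty$ and $\operatorname{dist}(u_j,Z_k)\to0$.*

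*Proof.* If $P(u)>0$, then (3) gives
$$d\Phi(u)[Y\circ u]\le(2\lambda+1)\Phi(u)-\omega K(u).$$
Such a loop meets $\Omega$, where $Y$ is bounded, so $\|Y\circ u\|_{H^1}\le C(1+\sqrt{K(u)})$. Thus $K(u_j)$ is bounded and $P(u_j)$ is bounded away from $0$.

Write $dK=(d\Phi-K\,dP)/P$. If the loops stay in a compact set, the usual argument for the energy functional gives a convergent subsequence, because $dP$ is compact. Otherwise, having bounded diameter and meeting $\Omega$, they escape to $s=-\infty$. Then $P\to1$ and $dP\to0$. After translation in $s$, they form a Palais–Smale sequence for $K$ in a compact part of the cylinder. A subsequence converges to a nonconstant closed geodesic, that is, to a point of some $Z_k$. ∎

## 3. A vanishing lemma

**Lemma 5.** *For every $\varepsilon>0$ there is $C_\varepsilon$ such that, for all $a>0$ and all coefficients, the map*
$$H_*(X^a,X^-)\to H_*(X^{(1+\varepsilon)a+C_\varepsilon},X^-)$$
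*is zero.*

*Proof.* We first move all loops out of the far end. By (3), the flow $\varphi_t$ of $Y$ satisfies
$$|d\varphi_t|\le e^{\lambda t},\qquad f\circ\varphi_t\le e^tf-\omega t\qquad(t\ge0).$$
Fix $\tau>0$ with $e^{(2\lambda+1)\tau}\le(1+\varepsilon)^2$. Choose $R$ so large that the oscillation of $f$ on $\{s\le-R\}$ is at most $\omega\tau$. Choose a smooth $g:\mathbb R\to(-R-1,\infty)$ with $0\le g'\le1$ and $g(s)=s$ for $s\ge-R$.

Apply $\varphi_t$ for $0\le t\le\tau$, and then deform $s$ linearly to $g(s)$. The second deformation does not increase $K$, and it increases $P$ by at most $\omega\tau$. The combined homotopy therefore preserves $X^-$ and keeps $X^a$ inside $X^{a'}$, where $a'=(1+\varepsilon)a$. The final loops lie in $M'=\{s\ge-R-1\}$.

Next we attach excursions into $\{f<0\}$. For a loop of arbitrary duration $T$, let $\mathcal A=\frac12\int_0^T(|\dot q|^2+f(q))\,dt$. In terms of its rescaling to duration $1$, this is $\frac12(K/T+TP)$. So the rescaled loop lies in $X^d$ if $\mathcal A<d$ with $d>0$, and in $X^-$ if $\mathcal A<0$.

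Cover the compact set $M'\cap\overline\Omega$ by coordinate balls $U_1,\dots,U_l$. For $x\in U_i$ choose a path $\pi_i(x,\cdot):[0,1]\to M$ from $x$ into $\{f<0\}$, smooth in both variables. Take a partition of unity $\psi_0,\dots,\psi_l$ on $M'$, with $\psi_0$ supported in $\{f<0\}$ and $\psi_i$ compactly supported in $U_i$ for $i\geq1$. Take cutoffs $\chi_i:M\to[0,1]$, compactly supported in $U_i$ and equal to $1$ on $\operatorname{supp}\psi_i$.

For $0\le t\le1$, let $\Pi_{x,t}$ run forth and back along $\pi_i(x,\cdot)|_{[0,t\chi_i(x)]}$, for $i=1,\dots,l$ in turn. For $t\ge1$, insert into $\Pi_{x,1}$ a pause of duration $(t-1)\psi_0(x)$ at $x$, and one of duration $(t-1)\psi_i(x)$ at the $i$-th turning point. These loops have uniformly bounded speed, and all pauses occur where $f<0$. Hence $\mathcal A(\Pi_{x,t})\le C_\varepsilon$ for some positive constant, and $\mathcal A(\Pi_{x,t})\to-\infty$ as $t\to\infty$, locally uniformly in $x$.

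Consider a relative cycle carried by a compact pair $(F,F_0)\subset(X^{a'},X^-)$ of loops in $M'$. Since $\frac12(K/T+TP)$ is convex in $T$, a partition of unity gives continuous durations $T(u)$ with $\mathcal A<a'$ on $F$ and $\mathcal A<-C_\varepsilon$ on $F_0$. Run $u$ in time $T(u)$, follow it by $\Pi_{u(0),t}$, and rescale to duration $1$. As $t$ increases, this deforms $F$ within $X^{a'+C_\varepsilon}$ into $X^-$, while $F_0$ stays in $X^-$. ∎

## 4. Proof of Theorem 1 for $N=2$

Here (A) implies (B). Indeed, suppose $f>1$ on $\{s\le s_1\}$. A loop with $\max s=s_1$ and angular length at least $2\pi$ has an arc of length $1$ in $\{s_1-1\le s\le s_1\}$, where $f$ has a minimum greater than $1$.

So assume (B) and put $s_1=\log r_1$. Let $\ell$ be the infimum of $L$ over loops in $\{s\le s_1\}$ of winding number $\pm1$. Then $0<\ell\le2\pi<b$. We claim that a loop with $\max s=s_1$ and winding number $k\ge1$ satisfies
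$$L\ge a_k:=(k-1)\ell+b.\tag{4}$$

By approximation it suffices to treat a polygon in general position. It splits at its self-intersections into simple closed curves, each of winding number $0$ or $\pm1$. At least $k$ of them are noncontractible. Take a shortest chain of these curves, consecutive ones intersecting, that begins with a curve meeting $\{s=s_1\}$ and ends with a noncontractible one. The chain can be traversed as one loop of winding number $\pm1$, so it has $L\ge b$. The other curves contribute at least $(k-1)\ell$. This proves (4).

Choose a loop $v$ in $\{s\le s_1\}$ of winding number $1$ with $\sqrt{\Phi(v)}<a_k/k$. Let $c_k^2$ be the infimum of $\max\Phi$ over paths from $v^k$ to $X^-$. Every such path contains a loop with $\max s=s_1$. By (4) and Lemma 5 in degree $0$,
$$a_k\le c_k\le(1+\varepsilon)a_k+C_\varepsilon\qquad\text{for every }\varepsilon>0.$$
Thus $c_k/k>\ell$ and $c_k/k\to\ell$. In particular $c_k\ne2\pi k$ for large $k$.

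By Lemma 4, the only positive level at which the Palais–Smale condition can fail among loops of winding number $k$ is $(2\pi k)^2$. For large $k$, the mountain pass theorem therefore gives a periodic orbit with winding number $k$ and Jacobi length $c_k$. The ratio of length to absolute winding number is unchanged by iteration and reversal, and $c_k/k$ takes infinitely many values. ∎

## 5. Morse theory with finitely many orbits

In Sections 5–7, let $N\ge3$ and **suppose that (2) has only finitely many periodic orbits**, possibly none.

The critical points with $\Phi>0$ then form circles $S^1\cdot\gamma_i^k$, for finitely many prime loops $\gamma_i$ of Jacobi lengths $L_i$. Put
$$\mathcal S=2\pi\mathbb N\cup\bigcup_iL_i\mathbb N,\qquad\mathbb N=\{1,2,\dots\}.$$
This set has boundedly many points in each unit interval. By Lemma 4, the inclusion $X^a\subset X^{a'}$ is an equivariant homotopy equivalence when $[a,a']\cap\mathcal S=\emptyset$. For $c\in\mathcal S$ write $\mathbb X_c=(X^{c+\delta},X^{c-\delta})$, with $\delta>0$ small.

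Let $p$ be a prime, and let $G=\mathbb Z/p$ act by time shifts. Homology has coefficients in $\mathbb F_p$, and $H^G_*$ denotes Borel homology.

For $p=2$, let $\sigma$ be the sum of the two elements of $G$. Define $\mathcal H_*(X,A)$ as the homology of the subcomplex $\sigma C_*(X,A)$ of the singular complex. It has exact sequences, equivariant homotopy invariance, and excision for invariant open sets, because the usual chain operators commute with $G$. It vanishes on trivial $G$-spaces, and $\mathcal H_*(G\times X)=H_*(X)$. By equivariant triangulation [14], it vanishes above the dimension on a smooth $G$-manifold.

**Proposition 6.** *There are a finite set $\mathcal R\subset[0,\infty)$ and a constant $C$, independent of $p$, such that the following hold for all $c\in\mathcal S$.*

*(i) $H_q(\mathbb X_c)=0$ if $\operatorname{dist}(q,c\mathcal R)>C$. The same holds for $H^G_q(\mathbb X_c)$ provided $c/p\notin\mathcal S$.*

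*(ii) If $p=2$, then $\mathcal H_q(\mathbb X_c)=0$ for all large $q$.*

*(iii) If $p=2$ and (A) holds, then $\dim H_*(\mathbb X_c)\le C$.*

*Proof.* **Step 1: tubes.** A *tube* is an invariant open subset of $\Lambda$ with equivariant coordinates
$$U=\{(z,v^-,v^+):z\in Z,\ v^\pm\in E^\pm_z,\ |v^\pm|<r\}.$$
Here $Z$ is a finite-dimensional $G$-manifold, $E^\pm$ are Hilbert bundles, and $E^-$ has finite rank $\iota$. On each closed fibre we require
$$\Phi=c^2-|v^-|^2+|v^+|^2+e,\qquad r^{-2}|e|,\ r^{-1}|de|,\ |d^2e|\le\tfrac1{100}.\tag{5}$$

For a critical circle $S^1\cdot\gamma^k$ at level $c^2$, use the slice of vector fields along $\gamma^k$ that are $L^2$-orthogonal to its velocity; compare [13]. Let $E^0$ be the kernel of the Hessian in this slice. Split its $L^2$-orthogonal complement, $\mathbb Z/k$-invariantly, into negative and positive spaces $E^\pm$, normed by the Hessian. Choose first $r$ and then an invariant neighbourhood $O$ of $0\in E^0$ sufficiently small. This gives a tube with $Z=S^1\times_{\mathbb Z/k}O$.

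If $c=2\pi k$, take also a tubular neighbourhood of $Z_k$, invariant under $\mathbb R\times O(N)$ and time shifts, with normal bundle split by the Hessian of $K$. For small $r$, the functional $K$ satisfies (5) with room to spare. On the fibres, $\Phi-K=K(P-1)$ tends to $0$ in $C^2$ as $s\to-\infty$. For large $R$ we obtain the *end tube*, with $Z=Z_k\cap\{s<-R\}$ and $\iota=\iota_k$. We take $R$ so large that its closure contains no critical point and, under (A), consists of loops in $\{f>1\}$. We take all these tubes disjoint.

**Step 2: localization.** Let $\mathcal K$ be the union of the critical circles at level $c^2$, together with $Z_k\cap\{s\le-R-1\}$ if $c=2\pi k$. For some $\epsilon>0$, the tubes contain the $3\epsilon$-neighbourhood of $\mathcal K$. By Lemma 4, $\|d\Phi\|$ is bounded away from zero outside the $\epsilon$-neighbourhood, at levels near $c^2$.

For small $\delta$, the time-$\epsilon$ flow of $-\nabla\Phi/(1+\|\nabla\Phi\|)$ therefore carries $X^{c+\delta}$ into the union of $X^{c-\delta}$ and the tubes. By excision, each of the three homologies of $\mathbb X_c$ is a quotient of the direct sum of those of the pairs
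$$(U\cap X^{c+\delta},\,U\cap X^{c-\delta}).$$
The number of tubes is bounded independently of $c$.

**Step 3: finite-dimensional reduction.** By (5), $\Phi$ is uniformly convex in $v^+$ and has a unique, interior minimum in that variable. Denote its value by $\psi(z,v^-)$. Moving $v^+$ linearly to the minimizer retracts the pair above equivariantly onto $(A^+,A^-)$, where $A^\pm=\{\psi<(c\pm\delta)^2\}$. These are $G$-manifolds of dimension $\iota+\dim Z$. This proves (ii).

The function $\psi(z,\cdot)$ is strictly concave. Its maximum $\phi(z)$ is attained in $|v^-|<r/2$, and is the value of $\Phi$ at its unique critical point on the fibre. By the implicit function theorem, $\phi$ is $C^2$, and its critical points correspond to those of $\Phi$ in $U$.

Let $\Gamma$ be the graph of the maximizer. For small $\delta$, both $A^+\setminus\Gamma$ and $A^-\setminus\Gamma$ deformation retract onto $\{r/2\le|v^-|<r\}$, along rays from $\Gamma$. The Thom isomorphism gives
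$$H_q(A^+,A^-)\cong H_{q-\iota}(Z^+,Z^-),\qquad Z^\pm=\{\phi<(c\pm\delta)^2\},\tag{6}$$
with coefficients on the right twisted by the orientation of $E^-$. This group vanishes unless $\iota\le q\le\iota+\dim Z+1$.

If $c/p\notin\mathcal S$, every multiplicity $k$ occurring at this level is prime to $p$, so $G$ acts freely on $Z$. Then $H^G_*(A^+,A^-)$ is confined to the same range. The upper bound follows from the dimension of the quotient, and the lower bound from the Serre spectral sequence.

**Step 4: iteration.** This step follows [13]. Fix a prime orbit $\gamma$. At $\gamma^k$ the Hessian is
$$\Phi''=(PK''+KP'')+2\,dK\,dP.$$
The last term has rank at most one, since $P\,dK+K\,dP=0$. The bracket is a positive multiple of the periodic index form of $\nabla_t\dot q=\frac12\nabla f$ over $k$ periods. Its kernel consists of periodic solutions of the linearized equation, so $\dim Z\le2N+1$.

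The Dirichlet index $i(k)$ over $k$ periods satisfies
$$i(k)+i(k')\le i(k+k')\le i(k)+i(k')+N,$$
and differs from the periodic index by at most $N$. Fekete's lemma gives $\iota=k\hat\iota(\gamma)+O(1)$ for some $\hat\iota(\gamma)\ge0$. This proves (i), with $\mathcal R$ consisting of the numbers $\hat\iota(\gamma_i)/L_i$ and $(n-1)/\pi$.

Let $d_0$ be a common multiple of the orders of those Floquet multipliers of $\gamma$ that are roots of unity. Put $d=\gcd(k,d_0)$. Split a vector in $\ker\Phi''(\gamma^k)$ into its $\mathbb Z/k$-average and a remainder. Both lie in the kernel. The remainder is annihilated by $dK$ and $dP$, so it solves the linearized equation and repeats after $d$ periods.

Hence the kernel at $\gamma^k$ consists exactly of the iterates of the kernel at $\gamma^d$. By uniqueness, the fibrewise critical points also repeat after $d$ periods. So the germ of $\phi$ on $E^0$ for $\gamma^k$ is $(k/d)^2$ times that for $\gamma^d$. Up to scaling, only finitely many germs occur.

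**Step 5: proof of (iii).** We use the following standard facts ([12], [8, §I.5]). An isolated critical point of a $C^2$ function on Euclidean space has finite-dimensional critical groups, depending only on the germ. It has arbitrarily small open Gromoll–Meyer neighbourhoods $O$, invariant under the orthogonal symmetries of the function. The pair of sublevels in $O$ just above and just below the critical value has these groups as its homology.

Choose such an $O$ in Step 1. Then $(Z^+,Z^-)$ is a mapping torus of that pair, so its total Betti number is at most twice that of the critical groups. By Step 4 this is bounded uniformly.

It remains to treat the end tube. By (A) and convexity of $K$ in $v^+$,
$$\Phi(z,0,v^+)>K(z,0,v^+)\ge c^2,\tag{7}$$
and the second inequality is strict unless $v^+=0$. Thus $\phi(z)\ge\psi(z,0)>c^2$, and $Z^-=\emptyset$. Moreover, $\phi$ has no critical points and tends to $c^2$ as $s\to-\infty$.

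Take $(c+\delta)^2<\min_{s=-R}\phi$. Then the sets $\{(c+\delta')^2\le\phi\le(c+\delta)^2\}$ are compact in $Z$ for $0<\delta'<\delta$. So the inclusion $\{\phi<(c+\delta')^2\}\subset Z^+$ is a homotopy equivalence. For suitable $R'$ and small $\delta'$, it factors through $Z_k\cap\{s<-R'\}$. This set has the homotopy type of the unit tangent bundle of $S^n$, so $\dim H_*(Z^+)\le4$. Now (6) gives (iii). ∎

## 6. Proof of Theorem 1 for $N\ge3$ under (A)

Take $p=2$, and fix $a_0>0$ with $2a_0<\min\mathcal S$.

**Lemma 7.** *For some $q_0$, the function*
$$D(a)=\sum_{q\ge q_0}\dim H_q(X^a,X^{a_0}),\qquad a\in(a_0,\infty)\setminus\mathcal S,$$
*is bounded.*

*Proof.* By Lemma 5, for some fixed $a'$ the group $H_q(X^{a_0},X^-)$ is a quotient of $H_{q+1}(X^{a'},X^{a_0})$. By Proposition 6(i), it vanishes for large $q$. For such $q$ we have $H_q(X^a,X^{a_0})=H_q(X^a,X^-)$.

Again by Proposition 6(i), for large $q$ this group can change only when $a$ lies in one of the windows
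$$\{a:|q-\rho a|\le C+1\},\qquad\rho\in\mathcal R\setminus\{0\}.$$
Their lengths are at most a constant $C'$. Fix $\varepsilon>0$ with $1+\varepsilon<\rho/\rho'$ for all $\rho>\rho'>0$ in $\mathcal R$. For large $q$ the windows are disjoint, and each component of their complement in $(a_0,\infty)$ contains an interval $[a,(1+\varepsilon)a+C_\varepsilon]$.

Across such an interval the inclusion map on $H_q$ is both an isomorphism and zero. So the group vanishes outside the windows. Consequently, for all $q\ge q_0$ with $q_0$ large,
$$\dim H_q(X^a,X^{a_0})\le\sum_{c\in\mathcal S\cap[a-C',a]}\dim H_q(\mathbb X_c).$$
Sum over $q$ and apply Proposition 6(iii). ∎

**Lemma 8.** *For $a>2a_0$ outside $\mathcal S$, we have $D(a)\ge D(a/2)$. If $k$ is odd and $\iota_k\ge q_0$, the inequality is strict for all $a>2\pi k$ sufficiently close to $2\pi k$.*

*Proof.* Since $2\mathcal S\subset\mathcal S$, also $a/2\notin\mathcal S$. Put $(X,A)=(X^a,X^{2a_0})$. It has the same homology as $(X^a,X^{a_0})$. Iteration identifies its fixed pair $(X^G,A^G)$ with $(X^{a/2},X^{a_0})$.

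Smith's exact sequence of complexes is
$$0\to\sigma C_*(X,A)\oplus C_*(X^G,A^G)\to C_*(X,A)\xrightarrow{\ \sigma\ }\sigma C_*(X,A)\to0.$$
Let $e_q=\dim\mathcal H_q(X,A)$, and let $r_q$ be the rank of $\sigma_*:H_q(X,A)\to\mathcal H_q(X,A)$. The long exact sequence gives
$$e_q+\dim H_q(X^G,A^G)+r_q\le e_{q+1}+\dim H_q(X,A).$$
By Proposition 6(ii), $e_q=0$ for large $q$, so all $e_q$ are finite by descending induction. Summing gives
$$D(a/2)+\sum_{q\ge q_0}r_q\le D(a).\tag{8}$$

Now let $c=2\pi k$ with $k$ odd. We show that $r_{\iota_k}>0$ for $a$ slightly above $c$. In the end tube $U$ at this level, put
$$S=\{v^-=0\}\cap X.$$
This is an invariant submanifold of codimension $\iota_k$. The action on $U$ is free because $k$ is odd, and $S\cap A=\emptyset$ by (7).

On $\{v^-=0\}$, the function $\Phi-c^2$ has a positive lower bound where $|v^+|=r$, by (5). It also has one where $s(z)=-R$, because those loops lie in a compact subset of $\{f>1\}$. Hence $S$ is closed in $X$ when $a$ is close to $c$.

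Let $\Sigma\cong(S^{n-1})^{2k-1}$ be the submanifold of $T_k$ obtained by fixing $\theta$ and $v_1$. It has dimension $\iota_k$. Place it at a height $s<-R$ so negative that $\Sigma\subset X$. Since $K=c^2$ on $\Sigma$, (7) shows that $\Sigma$ meets $S$ only at its unique unbroken great circle.

This intersection is transverse. The Hessian of $K$ vanishes on $T\Sigma$, while on $TS$ it is positive semidefinite with kernel $TZ_k$. A common tangent vector is therefore a smooth Jacobi field. It vanishes on the first meridian, so it is zero.

Let $\pi:X\to X/G$ be the projection. The rule $\sigma y\mapsto\pi_\#y$ defines a chain map
$$\sigma C_*(X,A)\to C_*\big(X/G,(X\setminus S)/G\big),$$
because $\pi_\#\sigma=0$ and $S$ misses $A\cup X^G$. By excision and the Thom isomorphism, the homology of the target in degree $\iota_k$ is $H_0(S/G)$. The class $\sigma_*[\Sigma]$ maps to the class of one point, which is nonzero. Thus $r_{\iota_k}>0$, and (8) gives strictness. ∎

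By Lemma 7, the integer-valued, locally constant function $D$ attains its maximum on some open interval $I$. For large $j$, the interval $2^jI$ contains a point $2\pi k$ with $k$ odd and $\iota_k\ge q_0$. Choose $a\in2^jI\setminus\mathcal S$ slightly above this point. Lemma 8 gives
$$D(a)>D(a/2)\ge\dots\ge D(a/2^j)=\max D,$$
a contradiction. ∎

## 7. Proof of Theorem 1 for $N\ge3$ under (B)

Put $s_1=\log r_1$. Since $b>3\pi n/(n-1)$, we can choose $a_1>2\pi$ and $\rho\notin\mathcal R$ with
$$\frac{3n}{b}<\rho<\frac{2(n-1)}{a_1}.\tag{9}$$
Let $p$ be a large odd prime. Place $T_p$ at a height $s_0<s_1$ so negative that $T_p\subset X^{pa_1}$. It is $G$-invariant: the generator shifts the $v_i$ by two places.

Let $\xi\in H^2(BG;\mathbb F_p)$ be the Euler class of the standard character. Let $e_j\in H_{2j}(BG;\mathbb F_p)$ be dual to $\xi^j$. For a compact oriented $G$-manifold $F$, let
$$[F]_j\in H^G_{\dim F+2j}(F,\partial F)$$
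be the preimage (umkehr) class of $e_j$ in the bundle $F\times_GEG\to BG$. These classes are compatible with boundaries and with restriction to invariant open sets. They satisfy $\xi\cap[F]_{j+1}=[F]_j$ and $\xi\cap[F]_0=0$.

Let $\zeta_j\in H^G_{d_j}(X^{pa_1},X^-)$ be the image of $[T_p]_j$, where $d_j=n+2p(n-1)+2j$. Define
$$c_j=\inf\{a\ge pa_1:\ \zeta_j\text{ maps to }0\text{ in }H_*^G(X^a,X^-)\}.$$

**Lemma 9.** *The numbers $c_j$ are finite and nondecreasing in $j$. As $p\to\infty$,*
$$c_0\le(1+o(1))\,pa_1,\qquad c_{j+1}\le(1+o(1))\,c_j,$$
*uniformly in $j$.*

*Proof.* Monotonicity follows from $\xi\cap\zeta_{j+1}=\zeta_j$.

By the Gysin sequence, a class in $H^G_d(X^a,X^-)$ annihilated by $\xi$ comes from the homology of the mapping torus $(X^a,X^-)\times_GS^1$. The Wang sequence
$$H_d(X^a,X^-)\to H_d\big((X^a,X^-)\times_GS^1\big)\to H_{d-1}(X^a,X^-)$$
shows that two applications of Lemma 5 kill such a class. Apply this to $\zeta_0$ at $a=pa_1$, and to $\zeta_{j+1}$ at any $a>c_j$. The constants in Lemma 5 do not depend on $p$, and $c_j\ge pa_1\to\infty$. The estimates follow. ∎

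**Lemma 10.** *For $J=(n+2)(p-1)/2$ we have $d_J=3np-2$ and $c_J\ge pb$.*

*Proof.* The first identity is arithmetic. For the second, fix three equally spaced points $o_0,o_1,o_2$ on a great circle of $S^n$, and let $\Delta=\{0\le t_1\le t_2\le1\}$. For $u\in\Lambda$ and $i\in\mathbb Z/p$, put $u_i(t)=u((i+t)/p)$ for $0\le t\le1$. Define a continuous $G$-map
$$\Psi:\Lambda\times\Delta^p\to\mathcal N=(S^n)^{3p}\times\mathbb R^p\times\big(\mathbb R^p/\mathbb R(1,\dots,1)\big)$$
whose three components are
$$\big(\theta(u_i(0)),\theta(u_i(t^i_1)),\theta(u_i(t^i_2))\big)_i,\qquad(\max s\circ u_i)_i,\qquad\big[(s(u_i(0)))_i\big].$$
Here $G$ permutes the indices $i$ cyclically. Put
$$y=\big((o_0,o_1,o_2)_i,\,(s_1)_i,\,0\big),\qquad\mathcal C=\{(o_0,o_1,o_2)_i\}\times(-\infty,s_1]^p\times\{0\}.$$

If $\Psi(u,t)=y$, then each $u_i$ is a closed loop with $\max s=s_1$ and angular length at least $2\pi$. By (B), $L(u)\ge pb$, so $u\notin X^{pb}$. Loops in $X^-$ have $\max s>s_1$, so they are mapped outside $\mathcal C$. So is $\Lambda\times\partial(\Delta^p)$, since $o_0,o_1,o_2$ are distinct. We therefore have a map of pairs
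$$\Psi:(X^{pb},X^-)\times(\Delta^p,\partial(\Delta^p))\to(\mathcal N\setminus\{y\},\mathcal N\setminus\mathcal C).$$
It suffices to show that $\Psi_*(\zeta_J\times[\Delta^p])\ne0$. Here the product with the oriented $G$-disc $\Delta^p$ is the equivariant Thom isomorphism.

The complement of a closed orthant in $\mathbb R^p$ is contractible. Hence $(\mathcal N,\mathcal N\setminus\mathcal C)$ has zero homology, and therefore zero Borel homology. Thus
$$\partial:H^G_*(\mathcal N,\mathcal N\setminus\{y\})\to H^G_{*-1}(\mathcal N\setminus\{y\},\mathcal N\setminus\mathcal C)$$
is an isomorphism.

Take $s_2$ slightly above $s_1$, and put $\mathcal T=T_p\times[s_0,s_2]\times\Delta^p$, where the middle coordinate is the height of the loop. Every boundary face except $\{s=s_0\}$ is mapped outside $\mathcal C$. Therefore
$$\Psi_*(\zeta_J\times[\Delta^p])=\pm\,\partial\,\Psi_*[\mathcal T]_J.$$

The point $y$ has exactly one preimage in $\mathcal T$. Indeed, we must have $\theta=o_0$ and $s=s_1$. Each $u_i$ must leave along the meridian through $o_1$ and return along the one through $o_2$, and $(t_1^i,t_2^i)=(\frac13,\frac23)$.

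This preimage is an interior fixed point. Near it, $\Psi|_{\mathcal T}$ is a smooth immersion, since polar coordinates about $\theta$ recover all the $v_i$ and $t^i$. The fixed parts of the tangent spaces of $\mathcal T$ and $\mathcal N$ both have dimension $3n+1$. So the normal representation $\nu$ has no nonzero fixed vector, and
$$\dim\nu=(3np+2p-1)-(2np+n+1)=2J.$$
Thus $\nu$ is a sum of $J$ nontrivial characters, and its Euler class is a nonzero multiple of $\xi^J$.

Excise to a neighbourhood of the preimage and linearize $\Psi$. Under the Thom isomorphism, $\Psi_*[\mathcal T]_J$ becomes $\pm e(\nu)\cap e_J$, which is nonzero in $H_0(BG)$. ∎

By (9) and Lemmas 9 and 10, for large $p$ we have $d_0/c_0>\rho>d_J/c_J$. Choose $j<J$, depending on $p$, with
$$\frac{d_j}{c_j}\ge\rho>\frac{d_{j+1}}{c_{j+1}}.$$
By Lemma 9, both ratios tend to $\rho$ as $p\to\infty$. Also $c_j\le3np/\rho$, and so
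$$0<\frac{c_{j+1}}p-\frac{c_j}p\to0.\tag{10}$$

Let $i\in\{j,j+1\}$. Since $d_i/(pa_1)\ge2(n-1)/a_1>\rho$, we have $c_i>pa_1$ for large $p$. So $\zeta_i$ is nonzero just below $c_i$ and zero just above it. It follows that $c_i\in\mathcal S$ and $H^G_{d_i+1}(\mathbb X_{c_i})\ne0$.

On the other hand, $\operatorname{dist}(d_i+1,c_i\mathcal R)\to\infty$, because $\rho\notin\mathcal R$. Proposition 6(i) forces $c_i/p\in\mathcal S$. Thus $c_j/p$ and $c_{j+1}/p$ lie in a fixed finite subset of $\mathcal S$, contradicting (10). This completes the proof of Theorem 1. ∎

## 8. Proofs of the corollaries

We restore the physical meaning of $c$ and put $E=h+mc^2>0$. Then
$$\alpha^2f=|x|^2(V+E)^2-m^2c^4|x|^2.\tag{11}$$

*Proof of Corollary 2.* Condition (V2) gives $\nabla V\ne0$ and makes $r^\lambda V(r\theta)$ nonincreasing in $r$. So $V\to0$ at infinity, and (H2) holds for $h<0$.

(a) Near $0$ we have $W+E\ge\delta$ for some $\delta>0$. By (11),
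$$\alpha^2f\ge\alpha^2+2\alpha\delta|x|-m^2c^4|x|^2>\alpha^2$$
for small $|x|$. Thus (A) holds.

(b) The hypothesis gives $r_1<\eta$ such that $g=Q(r_1)-\beta^2$ satisfies
$$g>16\pi^2(\alpha^2-\beta^2)\quad(N=2),\qquad\beta^2+g>\tfrac94\pi^2\alpha^2\quad(N\ge3).$$
In both cases $g>0$. By (V3), (11) and concavity of $Q$,
$$\alpha^2f(x)\ge Q(|x|)\ge\beta^2+g|x|/r_1\qquad(0<|x|\le r_1).$$
Since $V+h+2mc^2>0$ there, this punctured ball lies in $\Omega$.

Put $\varrho=2\sqrt{g|x|/r_1}$. Then
$$(g|x|/r_1)(ds^2+|d\theta|^2)=d\varrho^2+\tfrac14\varrho^2|d\theta|^2.$$
Let $u$ be a loop as in (B), based at a point with $|x|=r_1$. Let $\varphi$ be its angular arclength, rescaled to increase from $0$ to $\pi$. Then $\dot\varphi\le\frac12|\dot\theta|$. The length of $u$ in the last metric is therefore at least the total change of $\varrho\cos\varphi$, which is $4\sqrt g$. Minkowski's inequality gives
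$$\alpha^2L(u)^2\ge4\pi^2\beta^2+16g.$$
For $N=2$ the right side exceeds $4\pi^2\alpha^2$. For $N\ge3$ it is at least $16(\beta^2+g)>36\pi^2\alpha^2$, and $6\pi\ge3\pi(N-1)/(N-2)$. Thus (B) holds. ∎

*Proof of Corollary 3.* This potential satisfies (H1), and (V2) with $\lambda=1$. If $E>\alpha\kappa$, apply Corollary 2(a).

Suppose $E\le A:=\alpha\kappa$, and put $t=\kappa|x|$. By (11), $A^2f=(Ae^{-t}+Et)^2-m^2c^4t^2$. Hence
$$\begin{aligned}\tfrac12A^2\,\partial_tf&=(Ae^{-t}+Et)(E-Ae^{-t})-m^2c^4t\\&\le A^2(e^{-t}+t)(1-e^{-t})-m^2c^4t\\&\le(A^2-m^2c^4)\,t<0.\end{aligned}$$
Every solution of energy $h$ lies in $\overline\Omega$. After the time change it satisfies $\ddot s=\frac12\partial_sf<0$ by (2), so it cannot be periodic. ∎
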